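\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\pb{\bar p}
\def\BT{\mathrm{BT}}

\title[Exact-size sampling of planar graphs]{Exact-size sampling of planar graphs\\ in linear time, at every edge density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a labelled planar graph with exactly $n$ vertices can be drawn uniformly at random in expected time $O(n)$. The same bound holds, with an absolute constant, when the number $m$ of edges is also prescribed, for every $m$ between $0$ and $3n-6$. The output is exactly uniform, and the bound includes all preprocessing. In the same real-arithmetic model, the best previous bounds were Fusy's $O(n^2)$ and $O_\mu(n^{5/2})$, the latter for $m=\lfloor\mu n\rfloor$ with $\mu\in(1,3)$ fixed. The algorithm draws the pieces attached to a large 3-connected component before it draws the component itself. Its analysis rests on estimates for the generating functions of planar graphs that are uniform along their whole critical curve.
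\end{abstract}

\maketitle

\section{Introduction}

All graphs in this article are simple and labelled. Let $\cG_n$ be the set of planar graphs on $[1..n]$, and let $\cG_{n,m}$ consist of those with $m$ edges. We study the problem of drawing a uniform element of either set. Such samples serve to test graph algorithms and to observe parameters whose limit behaviour is unknown. This behaviour depends strongly on $m$, with phase transitions at $m\approx n/2$ and $m\approx n$~\cite{KL}.

Denise, Vasconcellos and Welsh~\cite{DVW} proposed a Markov chain on $\cG_n$, without a bound on its mixing time. Bodirsky, Gr\"opl and Kang~\cite{BGK} obtained a polynomial algorithm by applying the recursive method~\cite{FZV} to Tutte's decomposition into 3-connected components. Fusy~\cite{Fu} translated this decomposition into Boltzmann samplers~\cite{DFLS}, using a bijection of Fusy, Poulalhon and Schaeffer~\cite{FPS} and the enumeration of Gim\'enez and Noy~\cite{GN}. His algorithm is linear if the size is only prescribed approximately. For exact sizes it takes expected time $O(n^2)$ on $\cG_n$, and $O_\mu(n^{5/2})$ on $\cG_{n,\lfloor\mu n\rfloor}$ for fixed $\mu\in(1,3)$.

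Linear exact-size samplers have since been found for many tree-like classes. These include Galton--Watson trees~\cite{De12}, subcritical graph classes~\cite{PRS}, context-free classes~\cite{Sp,BD} and P\'olya trees~\cite{St}. Planar graphs are not of this kind, because they typically have a giant 3-connected component~\cite{FoPa,GNR}. The closest work is that of Fusy and Pivoteau~\cite{FP}, who extend the \emph{leap generators} of~\cite[Section~7.1]{DFLS} to composition schemes, including the critical schemes of planar maps. Their generators have exact size and linear cost, but they are only asymptotically uniform. To our knowledge, the bounds of~\cite{Fu} have remained the best for exactly uniform planar graphs.

We obtain the optimal order of complexity for all values of the parameters (see Figure~\ref{fig:compare}).

\begin{theorem}[prescribed number of vertices]\label{thm:n}
There is an algorithm that, given $n$, returns a uniformly distributed element of $\cG_n$ in expected time $O(n)$.
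\end{theorem}

\begin{theorem}[prescribed numbers of vertices and edges]\label{thm:nm}
There are an algorithm and an absolute constant $C$ with the following property. Given $n\geq3$ and $0\leq m\leq 3n-6$, the algorithm returns a uniformly distributed element of $\cG_{n,m}$ in expected time at most $Cn$.
\end{theorem}

\begin{figure}[h]
{\small
\begin{tabular}{llll}
&$\cG_n$&$\cG_{n,m}$&Range of $m$\\
\hline
Recursive method~\cite{BGK}&$n^{7+o(1)}$&$n^{7+o(1)}$&all\\
Boltzmann sampler~\cite{Fu}&$O(n^2)$&$O_\mu(n^{5/2})$&$\lfloor\mu n\rfloor$, fixed $\mu\in(1,3)$\\
This article&$O(n)$&$O(n)$&all
\end{tabular}}
\caption{Expected time to obtain one exactly uniform sample.}\label{fig:compare}
\end{figure}

\emph{Complexity model.} As in~\cite{Fu}, we work with real arithmetic. Operations on real numbers, uniform random variables and elementary graph operations have unit cost. In place of a general oracle for generating functions we only need $\exp$, $\log$, the tree function $T$ defined by $T(u)=u\exp T(u)$, and finitely many stored constants. All preprocessing is counted. We do not analyse the bit complexity. The constants used by the algorithm are absolute, but we have not computed them, and we have not implemented the algorithm.

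\section{Overview}

A planar graph with a distinguished 3-connected component, the \emph{core}, is obtained by substituting \emph{pieces} for the vertices and edges of the core. Following the leap method~\cite{DFLS,FP}, we draw pieces one after another until one size parameter reaches its target. The target is hit exactly with probability bounded below. The number of pieces then dictates the size of the core, which is drawn last. An explicit rejection step removes all bias, provided the core is large (Section~\ref{sec:leap}).

To prescribe a second parameter, we discard a simple part of the graph and redraw it with the required size. We accept with probability proportional to the likelihood of that size, as in probabilistic divide-and-conquer~\cite{AD}. For dense graphs this part is a set of edges of the core, and otherwise it is the forest attached to the 2-core. Near $m=n/2$ we also use Devroye's idea~\cite{De12} of making failed attempts cheap (Section~\ref{sec:target}).

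A few graphs are missed, such as those without a large core. They are so rare that they can be left to the recursive method, which is then almost never called. Section~\ref{sec:analysis} proves this and bounds all success probabilities. It relies on the estimates of Section~\ref{sec:decomp}, which hold uniformly from trees to triangulations.

\section{Generators and rejection}

We write $|\gamma|$ and $\|\gamma\|$ for the numbers of vertices and edges of $\gamma$, and call $\|\gamma\|-|\gamma|$ its \emph{excess}. The \emph{Boltzmann law} at $(x,y)$ on a class of graphs is proportional to
\[
\omega(\gamma)=x^{|\gamma|}y^{\|\gamma\|}/|\gamma|!\,.
\]
Labels are always distributed uniformly at the end of a generation. The notations $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants that may depend on constants fixed earlier, but never on $n$, $m$, or the parameters $t$, $r$, $\ell$ introduced below. We assume that $n$ is large, since bounded sizes can be tabulated.

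A \emph{generator of bound $N$} for a finite set $\cA$ is a procedure that returns each element of $\cA$ with probability exactly $1/N$, and otherwise \emph{fails}. The number $N$ must be known, but $|\cA|$ need not be. To \emph{accept with probability $u$} means to fail with probability $1-u$. Such a step replaces $N$ by any larger bound.

\begin{lemma}[disjoint unions]\label{lem:union}
Let $\cA$ be the disjoint union of sets $\cA_i$ that have generators of bounds $N_i$. Repeat the following until success: select $i$ with probability proportional to $N_i$ and call the $i$th generator. The output is uniform on $\cA$. If a round that selects $i$ has expected cost $C_i$, the total expected cost is $\sum_iN_iC_i/|\cA|$.
\end{lemma}
\begin{proof}
Put $N=\sum_iN_i$. A round returns each element with probability $1/N$ and has expected cost $\sum_iN_iC_i/N$. The expected number of rounds is $N/|\cA|$.
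\end{proof}

\begin{lemma}[hitting a target]\label{lem:hit}
Let $\xi$ be a positive integer random variable with $\mathbb{P}(\xi=1)\geq\alpha$ and $\mathbb{E}\xi\leq\beta$. A random walk from $0$ with steps distributed as $\xi$ visits any given integer $r\geq0$ with probability at least $\exp(-\beta/\alpha)$.
\end{lemma}
\begin{proof}
Attach an independent copy $\xi_s$ of $\xi$ to each integer $s$, and let the walk jump from $s$ to $s+\xi_s$. It visits $r$ if $\xi_s\leq r-s$ for all $0\le s<r$. This event has probability $\prod_{j=1}^r(1-\mathbb{P}(\xi>j))$. Now use $1-u\geq\exp(-u/\alpha)$ for $0\le u\leq1-\alpha$.
\end{proof}

Let $b(N,p;j)=\binom Njp^j(1-p)^{N-j}$ and $\sigma^2=Np(1-p)$. By Stirling's formula, $b(N,p;j)\lesssim1/\sigma$ for all $j$. For fixed $K$ and large $\sigma$, we also have $b(N,p;j)\gtrsim1/\sigma$ when $|j-Np|\leq K\sigma$. The same two estimates hold for the Poisson law of mean $\sigma^2$, whose point probabilities $P(j)$ also satisfy $|j-\sigma^2|P(j)\lesssim1$.

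\section{Decomposition of planar graphs and Boltzmann samplers}\label{sec:decomp}

\subsection{A generator for 3-connected maps}

Let $M_{v,f}$ count rooted 3-connected planar maps with $v$ vertices, $f$ faces and $e=v+f-2$ edges. It is nonzero exactly when $(v,f)$ is \emph{feasible}, meaning that $f\leq2v-4$ and $v\leq2f-4$. Bender and Wormald~\cite{BW} proved that
\[
M_{v,f}\sim\frac1{3^5(v-1)(f-1)}\binom{2v-2}{f+2}\binom{2f-2}{v+2}
\]
uniformly as $e\to\infty$. Hence, for any constant $C_0>0$, all feasible pairs satisfy
\[
M_{v,f}\asymp N_{v,f}:=\frac{C_0}{e^2}\binom{2v-4}{f}\binom{2f-4}{v}.
\]

We use the following results of~\cite[Sections 3--6]{FPS}. Let $\cD_{i,j}$ be the set of irreducible quadrangular dissections of a hexagon, rooted at a black outer vertex, with $i$ black and $j$ white inner vertices. Then
\[
|\cD_{i,j}|=\frac3{(2i+1)(2j+1)}\binom{2j+1}{i}\binom{2i+1}{j},
\]
and $\cD_{i,j}$ can be sampled uniformly in linear time. The maps counted by $M_{v,f}$ are in bijection with a subset of $\cD_{v-3,f-3}$. Those with a triangular root face are in bijection with a subset of $\cD_{v-3,f-1}$. Both bijections, and membership in both subsets, are computable in linear time.

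\begin{proposition}\label{prop:core}
Fix $C_0$ large enough. For every feasible $(v,f)$, the rooted 3-connected maps with $v$ vertices and $f$ faces have a generator of bound $N_{v,f}$. Its expected cost is $O(e)$ and its success probability is $\gtrsim1$.
\end{proposition}
\begin{proof}
It suffices to obtain some bound $\lesssim M_{v,f}$. If $2/3\leq f/v\leq3/2$, comparing the binomial coefficients gives $|\cD_{v-3,f-3}|\asymp M_{v,f}$, and we use the first bijection.

If $f>3v/2$, the same comparison gives $|\cD_{v-3,f-1}|\asymp M_{v,f}$. Use the second bijection, and let $\theta$ be the number of triangular faces of the map obtained. Since $2e\geq3\theta+4(f-\theta)$, we have $3\theta\geq3(2f-2v+4)\geq e$. Move the root to a uniform directed edge. Each rooted map now has probability $3\theta/(2e|\cD_{v-3,f-1}|)$. Accepting with probability $e/(3\theta)$ gives the bound $2|\cD_{v-3,f-1}|$. The case $v>3f/2$ follows by duality.
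\end{proof}

\subsection{The critical curve}

Let $G_1,G_2,G_3$ be the generating functions of connected, 2-connected and 3-connected planar graphs, where a single edge counts as 2-connected. A \emph{network} is a graph with two poles that is 2-connected and planar once the poles are made adjacent. The poles do not count as vertices. Let $D(z,y)$ be the generating function of networks, and put
\[
H(z,w)=\frac2{z^2}\,\partial_wG_3(z,w)=\frac1{2z^2w}\sum_{v,f}M_{v,f}z^vw^e,\qquad q=zw.
\]
Tutte's decomposition yields the following relations~\cite{BGW}, \cite[Sections 2--3]{GN}. First, $w=D(z,y)$ is a root of
\begin{equation}\label{eq:phi}
\varphi:=\log\frac{1+w}{1+y}-\frac{zw^2}{1+zw}-H(z,w).
\end{equation}
Second, $G_2(z,y)$ is the value at this root of
\begin{equation}\label{eq:Psi}
\Psi:=G_3(z,w)+\frac{\log(1+q)-q}2+\frac{z^2}2\Big(w+\frac{w^2}2-(1+w)\log\frac{1+w}{1+y}\Big),
\end{equation}
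which satisfies $\partial_w\Psi=-z^2\varphi/2$. Third, $z=x\partial_xG_1(x,y)$ solves
\begin{equation}\label{eq:block}
z=x\exp\big(\partial_zG_2(z,y)\big).
\end{equation}
These relations remain valid when the 3-connected components are restricted to a subfamily. For the full family, Mullin and Schellenberg~\cite{MS} showed that
\[
\frac{2H}w=\frac1{1+q}+\frac1{1+w}-1-R,\qquad R=\frac{(1+U)^2(1+V)^2}{(1+U+V)^3},
\]
where $U=q(1+V)^2$ and $V=w(1+U)^2$. As a function of $(q,w)$, the term $R$ satisfies $q\partial_qR=-RU/(1+U+V)$ and $w\partial_wR=-RV/(1+U+V)$.

From now on $(z,w)$ lies on the singular curve of $H$, parametrised as in~\cite{BGW} by $t\in(0,1)$:
\begin{gather*}
U=\frac1{3t},\qquad V=\frac{1+3t}{3(1-t)},\\
z=\frac{(1+3t)(1-t)^3}{16t^3},\qquad w=\frac{3t^2}{(1-t)(1+3t)},\qquad q=\frac{3(1-t)^2}{16t}.
\end{gather*}
A prime denotes $d/dt$. We have
\begin{equation}\label{eq:logder}
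(\log w)'=\frac{2(1+t)}{t(1-t)(1+3t)},\qquad(\log z)'=-\frac{3(1+t)}2(\log w)'.
\end{equation}
Put $\Pi=(3+t)(1+3t)$, so that $1+q=\Pi/(16t)$. Substitution gives
\begin{equation}\label{eq:H}
\begin{gathered}
\frac Hw=\frac{5t^2(1-t)^2}{6\Pi(1+2t)},\qquad
\frac{z\partial_zH}H=\frac{16(6+t)(1+2t)}{5\Pi}\leq7,\\
\frac{w\partial_wH}H=1+\frac{z\partial_zH}H+\frac{(7+17t)(3+t)}{5(1+2t)}\leq14.
\end{gathered}
\end{equation}

Let $p=U/(1+U)=1/(1+3t)$ and $\pb=V/(1+V)=(1+3t)/4$, so that $4p\pb=1$. Writing $z^vw^e=q^vw^{f-2}$ in terms of $U$ and $V$, and using $V^{-2}(1+V)^{-4}\asymp(1-t)^6$, we obtain
\begin{equation}\label{eq:weight}
N_{v,f}z^vw^e\asymp(1-t)^6e^{-2}\,b(2f-4,p;v)\,b(2v-4,\pb;f).
\end{equation}
The last factor is $O(e^{-1/2})$ when $t$ is bounded away from $1$, and the one before it is $O(e^{-1/2})$ when $t\geq1/2$. Moreover $\sum M_{v,f}z^vw^e\asymp(1-t)^6$ by~\eqref{eq:H}. So under the weights $z^vw^e$, a random rooted 3-connected map satisfies
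\begin{equation}\label{eq:tail}
\mathbb{P}(e>j)\lesssim j^{-3/2}\qquad\text{uniformly in }t.
\end{equation}

Define $y=y(t)$ by $\varphi=0$, and $x=x(t)$ by~\eqref{eq:block}. The next lemma justifies the second definition. Put
\begin{gather*}
A=\partial_w\varphi=\frac1{(1+q)^2}-\frac w{1+w}-\partial_wH,\\
B=-\frac zw\partial_z\varphi=\frac q{(1+q)^2}+\frac zw\partial_zH,\qquad
\Delta=1-z\partial_z^2G_2(z,y).
\end{gather*}

\begin{lemma}[uniform margins]\label{lem:margin}
For all $t\in(0,1)$ we have $y>0$, $y'>0$, $w=D(z,y)$ and $z=x\partial_xG_1(x,y)$. Moreover $A\gtrsim t^2(1-t)$, $B\lesssim t(1-t)^2$ and $\Delta\gtrsim t$.
\end{lemma}
\begin{proof}
We have
\[
\frac1{(1+q)^2}-\frac w{1+w}=\frac{t^2(1-t)(229+561t+207t^2+27t^3)}{\Pi^2(1+2t)},
\]
and the cubic factor is at least $56\Pi$. Also $q/(1+q)^2=48t(1-t)^2/\Pi^2$. With~\eqref{eq:H}, this gives
\begin{equation}\label{eq:AB}
A\geq\frac{44\,t^2(1-t)}{\Pi(1+2t)},\qquad 0<B\leq\frac{80\,t(1-t)^2}{\Pi^2},\qquad\frac{B^2}A\leq5.4.
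\end{equation}
Differentiating $\varphi=0$ gives $y'/(1+y)=wA(\log w)'-wB(\log z)'>0$. Since $y\to0$ as $t\to0$, we get $y>0$.

Put $u=w/(1+zw)$ and $S=zu^2/(1-zu)$. The equation $\varphi=0$ is equivalent to $u=(1+y)\exp(S+H)-1-S$. The right side is a power series in $u$ with nonnegative coefficients, and its least fixed point counts the non-series networks. The condition $A>0$ says that its derivative at our fixed point is less than $1$. By convexity this fixed point is the least one, so $w=D(z,y)$.

Next, $\partial_z^2G_2=\partial_z^2\Psi-(\partial_z\partial_w\Psi)^2/\partial_w^2\Psi$. Using $\varphi=0$ to remove the logarithm, we find
\begin{equation}\label{eq:Delta}
\Delta=\frac1{1+q}+\frac{q^3w}{2(1+q)^2}+z(1+w)H-z\partial_z^2G_3-\frac{qwB^2}{2A}.
\end{equation}
A 3-connected graph has $v\leq2e/3$, so $z\partial_z^2G_3\leq\frac q3(2H+z\partial_zH)\leq3qH$. Furthermore
\[
(1+q)qw=\frac{9(1-t)(3+t)}{256}\leq\frac{27}{256},\qquad\frac Hw\leq0.02.
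\]
Hence $(1+q)\Delta\geq1-0.01-0.29=0.7$, and $\Delta\gtrsim t$. As $\Delta>0$, convexity shows that $z$ is the least solution of~\eqref{eq:block}.
\end{proof}

The functions $y$ and $x$ are explicit:
\begin{align*}
1+y={}&\frac{1+2t}{(1+3t)(1-t)}\exp\Big(-\frac{t^2(1-t)(18+36t+5t^2)}{2(3+t)(1+2t)(1+3t)^2}\Big),\\
\log\frac xz={}&\frac{(3t-1)(1+t)^3}{16t^3}\log(1+t)+\frac{(1+3t)(1-t)^3}{32t^3}\log(1+2t)\\
&-\frac12\log(1+3t)+\frac{(1-t)(185t^4+698t^3-217t^2-160t+6)}{64t(3+t)(1+3t)^2}.
\end{align*}
The second formula is $B_2/R$ in the notation of~\cite[Section 4 and Appendix]{GN}, where $G_1(x,y)$ is also given as an elementary function of $t$. These formulas are derived there for $y$ near $1$, and they extend to all $t\in(0,1)$ by analyticity. Indeed, by~\eqref{eq:Psi} it suffices that $G_3$ and $\partial_zG_3$ be analytic along the curve. Both are integrals over $w$, at fixed $z$, of rational functions of $U$ and $V$. Their analyticity is seen by taking $U$ as the integration variable, since $zV(1+V)^2=U(1+U)^2$ makes $V$ analytic in $(U,z)$.

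At $t=1$, the functions $x/z$ and $y/w$ are analytic and equal to $1$. At $t=0$, the functions $zy$ and $x/z$ are analytic, with
\begin{equation}\label{eq:exp}
zy=1-\tfrac{17}3t+\tfrac{349}{18}t^2+O(t^3),\qquad\log\frac xz=-1+\tfrac{17}3t-\tfrac{188}9t^2+O(t^3).
\end{equation}
Thus $\log(xy)=-1-\frac{158}9t^2+O(t^3)$. Put
\begin{gather*}
T=T(xy),\qquad\tau=1-T,\qquad\lambda=(T-T^2/2)/y,\\
Z=\exp(G_1(x,y)-\lambda),\qquad\mu=-\frac{(\log x)'}{(\log y)'}.
\end{gather*}
Rooted trees have total weight $T/y$, unrooted trees have total weight $\lambda$, and $Z$ is the total weight of planar graphs without tree components. The expansion of $\log(xy)$ gives $\tau^2=\frac{316}9t^2+O(t^3)$.

\subsection{Boltzmann samplers for the pieces}

A \emph{vertex piece} is a vertex-rooted connected planar graph. An \emph{edge piece} is a network whose non-pole vertices are replaced by vertex pieces. Their total weights at $(x,y)$ are $z$ and $w$. From now on all random pieces follow the Boltzmann law at $(x,y)$.

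\begin{lemma}[expected sizes]\label{lem:means}
The following hold uniformly in $t\in(0,1)$.
\begin{enumerate}
\item[(i)] $(\log y)'\asymp1/(t(1-t))$, $\ \mu-1\asymp t^2$, and $3-\mu\asymp1-t$.
\item[(ii)] A vertex piece has $O(1/t)$ vertices on average. An edge piece, and a Boltzmann graph without tree components, have $O(1/t^2)$ vertices on average. All three have mean excess $O(1)$.
\item[(iii)] $|(\log Z)'|\lesssim(\log y)'$.
\end{enumerate}
In particular, for $t$ bounded away from $1$ we have $T\asymp1$, $\tau\asymp t$ and $\lambda\asymp t^{-3}$.
\end{lemma}
\begin{proof}
The functions $\log(y(1-t)/t^3)$ and $\log(xt^3/(1-t)^3)$ are analytic on $[0,1]$. Together with $y'>0$, this gives the estimate for $(\log y)'$. It also shows that $\mu$ is analytic on $[0,1]$ with $\mu(1)=3$. The expansion of $\log(xy)$ gives $\mu-1=O(t^2)$.

Let $\alpha_1,\beta_1$ be the mean numbers of vertices and edges of a vertex piece, and $\alpha_2,\beta_2$ those of an edge piece. Differentiating~\eqref{eq:block} and~\eqref{eq:phi} at fixed $y$ gives
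\[
\alpha_1=1/\Delta\lesssim1/t,\qquad\alpha_2=\alpha_1B/A\lesssim1/t^2.
\]
A series with nonnegative coefficients is convex in $(\log x,\log y)$, so it lies above its tangent plane wherever its gradient is finite. The chain rule therefore applies along the curve, although the curve is singular. It gives
\[
(\log z)'=(\beta_1-\mu\alpha_1)(\log y)',\qquad(\log w)'=(\beta_2-\mu\alpha_2)(\log y)'.
\]
By~\eqref{eq:logder}, $\beta_i-\alpha_i=(\mu-1)\alpha_i+O(1)=O(1)$. Also
\[
\mu=\frac{\beta_1+\rho\beta_2}{\alpha_1+\rho\alpha_2},\qquad\text{where }\rho=\tfrac32(1+t).
\]
Connectivity and planarity give $\alpha_1-1\leq\beta_1\leq3\alpha_1-3$ and $\alpha_2+1\leq\beta_2\leq3\alpha_2+1$. Hence $\mu-1\gtrsim(\rho-1)t^2$ and $3-\mu\gtrsim(3-\rho)t^2$. Since $\mu(0)=1$, this proves (i).

A graph without tree components has $z-T/y=O(t^{-2})$ vertices on average, by~\eqref{eq:exp}. Its mean excess is
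\[
\frac{z^2y(1+w)}{2(1+y)}-z+\lambda=\frac1{2y}\Big((1-zy)^2-\tau^2+(zy)^2\,\frac{w-y}{1+y}\Big).
\]
As $t\to0$ the bracket is $(\frac{289}9-\frac{316}9+3)t^2+O(t^3)=O(t^3)$, so the mean excess is bounded. The chain rule now gives (iii).
\end{proof}

\begin{lemma}[cost of the Boltzmann samplers]\label{lem:boltz}
A vertex piece can be drawn in expected time $O(1/t)$. An edge piece, and a Boltzmann graph without tree components, can be drawn in expected time $O(1/t^2)$. An unrooted Boltzmann tree, and for $t\geq1/2$ a Boltzmann planar graph, can be drawn in expected time $O(1)$.
\end{lemma}
\begin{proof}
We first draw a rooted 3-connected map with weight $z^vw^e$. For $t\leq1/2$, draw $f\geq4$ with probability $P(f)$ proportional to $f^{-3/2}-(f+1)^{-3/2}$, and draw $v$ from $b(2f-4,p;\cdot)$. If $(v,f)$ is feasible, accept with probability
\[
\frac{c\,N_{v,f}z^vw^e}{(1-t)^6P(f)\,b(2f-4,p;v)}
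\]
and call Proposition~\ref{prop:core}. Repeat until success. By~\eqref{eq:weight} a small constant $c$ makes this valid. Each round succeeds with probability $\gtrsim1$ and has expected cost $O(1)$. For $t>1/2$, exchange $(v,p)$ and $(f,\pb)$.

The samplers of~\cite[Sections 4.2--4.3]{Fu} build networks and vertex pieces from independent calls to such a sampler. Their only other rejection converts an edge-rooted block into a vertex-rooted one, and it accepts every block with probability at least $1/6$. Apart from this, the number of operations and calls is linear in the number of edges produced. By Wald's identity the expected cost is linear in the expected size. This proves the claims on pieces. An undecorated network has $y/((1+y)wA)=O(1/t)$ edges on average, so it costs $O(1/t)$.

For graphs without tree components, draw a Poisson number of networks, with mean $z^2yw/(2(1+y))=O(1/t)$. Discard those that are a single edge, and join the poles of the others if they are not adjacent. This gives a Poisson process of blocks with at least three vertices, whose intensity is the weight at $(z,y)$ times the number of edges. Keep each block with probability one over its number of edges. On average $O(1/t)$ vertices remain, and we replace them by vertex pieces. Keep each resulting graph with probability one over its number of blocks with at least three vertices. We obtain a Poisson process of intensity $\omega$ on connected graphs that are not trees, as required.

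For $t\geq1/2$, the components of a Boltzmann planar graph are obtained from a Poisson number of vertex pieces, with mean $z$, by keeping each piece $\gamma$ with probability $1/|\gamma|$. Finally, the size of a Boltzmann tree has mean $2/(1+\tau)\le2$. We draw it by sequential search and then use a Pr\"ufer code.
\end{proof}

\subsection{Exceptional graphs}

Call a subset of $\cG_n$ \emph{tame} if it is specified as follows. For each value of the number of edges, the number of tree components, and the number of vertices outside these components, it contains either no graph, or all graphs whose 3-connected components have at most a given number of edges. Here and below, virtual edges are counted.

The recursive method~\cite{FZV,BGK} counts and samples a tame set in polynomial time. Indeed, the bound on the components only sets some of the numbers $M_{v,f}$ to zero in the decomposition, and the components that are not trees are those of nonnegative excess. Fix an absolute constant $K_0\geq2$ such that the expected time is $O(n^{K_0-1})$.

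\begin{lemma}[exceptional set]\label{lem:exc}
Let $\cG$ be $\cG_n$ or $\cG_{n,m}$. Suppose that $\cG$ is partitioned into a tame set $\cE$ with $|\cE|\leq n^{-K_0}|\cG|$, and sets $\cA_i$ with generators such that $\sum_iN_iC_i\lesssim n|\cG|$. Then $\cG$ can be sampled uniformly in expected time $O(n)$.
\end{lemma}
\begin{proof}
The sum $N=\sum_iN_i$ satisfies $|\cG|/2\leq N\lesssim n|\cG|$. Thus $N_\cE:=2n^{-K_0}N\geq|\cE|$. A generator of bound $N_\cE$ counts $\cE$, accepts with probability $|\cE|/N_\cE$, and draws a uniform element. It contributes $O(1)$ to the cost in Lemma~\ref{lem:union}.
\end{proof}

\section{Leap generators for planar graphs}\label{sec:leap}

We define two versions of one procedure, each with an integer target $r$.
\begin{itemize}
\item Version (V) produces planar graphs with $r$ vertices. It is used for $t\in[1/2,1)$, and we put $Z_*=Z\exp\lambda\asymp1$.
\item Version (E) produces planar graphs of excess $r$ without tree components. It is used for $t\in(0,t_2]$, with $t_2<1$ fixed, and we put $Z_*=Z$.
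\end{itemize}
Given a constant $\delta>0$, a 3-connected component is \emph{large} if it has more than $\delta r$ edges. A graph is \emph{good} if it has a large component.

\medskip\noindent\textsc{Leap}$(r,t)$:
\begin{enumerate}
\item (V) Draw a Boltzmann planar graph, called the \emph{rest}, and two vertex pieces.

\noindent(E) Draw as the rest a Boltzmann graph without tree components.
\item Perform steps $a=1,2,\dots$, each with two independent \emph{slots}.

\noindent(V) A step draws a vertex piece and an edge piece. Each slot is occupied, with probability $\pb$, by an edge piece. Put $v=a+2$, and let $f$ be the number of occupied slots so far.

\noindent(E) A step draws an edge piece. Each slot is occupied, with probability $p$, by a vertex piece and an edge piece. Put $f=a+2$, and let $v$ be the number of occupied slots so far.

\noindent Stop as soon as the total number of vertices (V), or the total excess (E), of all that has been drawn is at least $r$. Fail unless it equals $r$.
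\item We now hold $v$ vertex pieces and $e=v+f-2$ edge pieces. Fail unless $(v,f)$ is feasible and $e>\delta r$. Accept with probability
\[
\frac{c_1r^{7/2}}{(1-t)^6}\cdot\frac{N_{v,f}z^vw^e}{4e\,b_*},\qquad
b_*=\begin{cases}b(2v-4,\pb;f)&\text{(V)},\\ b(2f-4,p;v)&\text{(E)}.\end{cases}
\]
\item Draw a core by Proposition~\ref{prop:core}. Substitute the pieces for its vertices and edges, and add the rest. Call the result $\gamma$.
\item Accept with probability one over the number of large components of $\gamma$, and return $\gamma$.
\end{enumerate}

\medskip
An outcome of instructions 1--2 is \emph{$K$-typical} if the target is hit, $a>\delta r$, and the number of occupied slots is within $K\sqrt r$ of $2a\pb$ in (V), or of $2ap$ in (E).

\begin{proposition}\label{prop:leap}
Fix $\delta$ small enough and then $c_1$ small enough. For large $r$, uniformly in $t$:
\begin{enumerate}
\item[(i)] \textsc{Leap} returns only good graphs with the target value $r$, each with probability $c_1r^{7/2}\omega(\gamma)/((1-t)^6Z_*)$.
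\item[(ii)] Its expected cost is $O(r/t^2)$.
\item[(iii)] For some constant $K$, the outcome of instructions 1--2 is $K$-typical with probability $\gtrsim1$. For every fixed $K$, each $K$-typical outcome leads to success with probability $\gtrsim1$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) By~\eqref{eq:weight}, the probability in instruction 3 is $\asymp c_1r^{7/2}e^{-3}b_{**}$, where $b_{**}$ is the binomial factor other than $b_*$. In both versions $b_{**}\lesssim e^{-1/2}$. As $e>\delta r$, this is a valid probability for small $c_1$.

Each step increases the running total by at least $1$. So the process stops on target at step $a$ if and only if the total after $a$ steps is $r$. A given pair $(v,f)$, with a given rest and given lists of pieces of total $r$, therefore occurs with probability $b_*$ times the product of their Boltzmann probabilities.

A planar graph with a marked 3-connected component decomposes uniquely into this core, its vertex and edge pieces, and the other connected components~\cite{CFKS}. There are $v!\,M_{v,f}/(4e)$ labelled cores. In instruction 3, the factor $z^vw^e$ cancels the normalisations of the pieces, and $N_{v,f}$ cancels the bound of the core generator. Hence each pair formed by a graph $\gamma$ and a large component of $\gamma$ has the probability stated in (i). Instruction 5 removes the multiplicity.

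(ii) There are at most $r$ steps, each of expected cost $O(t^{-2})$ by Lemma~\ref{lem:boltz}. The 3-connected components are found in linear time~\cite{HT73}.

(iii) By Lemma~\ref{lem:means}, the initial total and the increments have bounded means. In (V), an increment equals $1$ if all its pieces are trivial, that is, single vertices and single edges. This has probability at least $(x/z)(y/w)^3\gtrsim1$. In (E), it equals $1$ if all its vertex pieces are trees and all its edge pieces are paths carrying trees. This has probability at least $(T/(zy))^2(y/(\tau w))^3\gtrsim1$.

By Lemma~\ref{lem:hit}, the target is hit with probability at least some $c>0$ independent of $\delta$. Markov's inequality gives $\mathbb{P}(a\leq\delta r)=O(\delta+1/r)$. By Kolmogorov's inequality over the first $r$ steps, the condition on slots fails with probability $O(K^{-2})$. This proves the first claim, for small $\delta$ and large $K$.

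For a typical outcome we have $e\asymp r$. Since $4p\pb=1$, the argument of $b_{**}$ is within $O(\sqrt r)$ of its mean, so $b_{**}\gtrsim r^{-1/2}$. Thus instructions 3 and 4 succeed with probability $\gtrsim1$. Finally, there are $O(1/\delta)$ large components. In (V) this holds because the components have $O(r)$ edges in total. In (E) it holds because their excesses sum to at most $r$, and a component with $e$ edges has excess at least $e/3$.
\end{proof}

Let $W(t)$ be the total weight of the good graphs with target value $r$. The success probability lies between a positive constant and $1$, so
\begin{equation}\label{eq:W}
W(t)\asymp(1-t)^6r^{-7/2}Z_*(t).
\end{equation}

\section{The targeted samplers}\label{sec:target}

In each case below we list generators and an exceptional set, to be combined by Lemma~\ref{lem:exc}. The small constants $\delta$, $\varepsilon$, $\delta'$ and the large constants $K_1$, $\ell_0$ are fixed in Section~\ref{sec:analysis}. The two versions of \textsc{Leap} use different values of $\delta$.

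\subsection{Prescribed number of vertices}

Let $t_*\approx0.626$ solve $y(t_*)=1$. Version (V) of \textsc{Leap}$(n,t_*)$ is a generator for the good graphs of $\cG_n$. The other graphs are exceptional.

\subsection{Dense graphs}\label{sec:dense}

Suppose that $s:=3n-6-m\leq\varepsilon n$, where $\varepsilon\leq\delta/3$. Put $\sigma^2=s+1$. By bisection, find $t\in[3/4,1)$ with $|n(3-\mu)-\sigma^2|\leq1/2$. This is possible for small $\varepsilon$, and it gives $1-t\asymp\sigma^2/n$.

Consider version (V) of \textsc{Leap}$(n,t)$ after instruction 2. Call a slot \emph{idle} if it is empty or holds a trivial edge piece. Let $\nu$ be the number of idle slots and $d=2a-f$ the number of empty ones. Idle slots contribute no vertices. So, given all the other data, they are independently empty with probability
\[
\pi=\frac{1-\pb}{1-\pb+\pb y/w}\asymp1-t,
\]
which is bounded away from $1$. The procedure \textsc{Dense} inserts one more instruction.

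\begin{enumerate}
\item[(2$'$)] Let $d^*$ be the number of empty slots that would make the total number of edges equal to $m$. Fail unless $0\leq d^*\leq\nu$ and $a>\delta n/3$. Accept with probability $c_2\sigma\,b(\nu,\pi;d^*)$. Make a uniform set of $d^*$ idle slots empty, fill the other idle slots with trivial pieces, and update $f$ and $e$.
\end{enumerate}

\begin{lemma}\label{lem:dense}
For small $c_2$, \textsc{Dense} is a generator for the good graphs of $\cG_{n,m}$. It has expected cost $O(n)$ and bound $\asymp n!\,x^{-n}y^{-m}(1-t)^6n^{-7/2}/\sigma$.
\end{lemma}
\begin{proof}
Consider an outcome with $n$ vertices, $m'$ edges, rest $\gamma_0$, vertex pieces $X$ and edge pieces $Y$. It satisfies
\begin{equation}\label{eq:def}
3n-6-m'=d+(3|\gamma_0|-\|\gamma_0\|)+\sum_X(3|X|-3-\|X\|)+\sum_Y(3|Y|+1-\|Y\|).
\end{equation}
All terms are nonnegative, and a nontrivial $Y$ contributes at least $1$. So if $0\le d^*\le\nu$, at most $s$ slots are not idle, and $\nu\geq2a-s\geq\delta n/3$. Then $\nu\pi\gtrsim\sigma^2$, and the acceptance probability is valid.

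The condition $a>\delta n/3$ already follows from $e>\delta n$. Thus, among the outcomes that can pass instruction 3, instruction 2$'$ multiplies the probability of those with $m$ edges by exactly $c_2\sigma$ and removes the others. Now apply Proposition~\ref{prop:leap}.
\end{proof}

\subsection{Intermediate densities}\label{sec:inter}

Suppose that $m\geq n/2$ and $3n-6-m>\varepsilon n$. Fix $t_1<1$ with $\mu(t_1)\geq3-\varepsilon/2$, and put $t_2=(1+t_1)/2$.

For $\ell\geq(m-n)^+$, let $\cG^\ell\subset\cG_{n,m}$ consist of the graphs whose non-tree components have total excess $\ell$. These graphs have $k=n-m+\ell$ tree components. Drawing a Boltzmann graph without tree components, together with $k$ independent Boltzmann trees, produces each graph of $\cG^\ell$ with probability $1/Q_\ell(t)$, where
\begin{equation}\label{eq:Q}
Q_\ell(t)=n!\,x^{-n}y^{-m}Z\,\lambda^k/k!\,.
\end{equation}

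Call $\ell$ \emph{admissible} if $\ell\leq(m-n)^++K_1n/\log n$. For admissible $\ell\geq1$, choose $t=t^{(\ell)}\leq t_1$ such that
\begin{equation}\label{eq:tune}
\Big|\frac{2k}{1+\tau}+\frac\ell{\mu-1}-n\Big|\leq1.
\end{equation}
Such a $t$ exists. The sum of the two fractions exceeds $n$ at $t=cn^{-1/2}$, for small $c$. At $t_1$ it is at most $\frac{2-\varepsilon}{2-\varepsilon/2}n+o(n)$ if $m\geq n$, and at most $\frac n{1+\tau}+o(n)$ if $m<n$. Bisection finds $t$ in $O(\log n)$ operations. There are $O(n/\log n)$ admissible values of $\ell$, so all the parameters and bounds below are computed in total time $O(n)$.

Substituting $k=n-m+\ell$ in~\eqref{eq:tune} shows that $\frac{2k\tau}{1+\tau}+2m-n$ is within $1$ of $2\ell+\frac\ell{\mu-1}$. Hence
\begin{equation}\label{eq:scales}
kt+(2m-n)\asymp\ell/t^2\lesssim n.
\end{equation}

A graph of $\cG^\ell$ is \emph{regular} if its non-tree part is good for $r=\ell$ and has at least $\delta'\ell/t^2$ vertices. The probability that $i$ independent rooted Boltzmann trees have $N$ vertices in total is
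\[
\BT(i,N)=\frac iN\exp(-TN)\frac{(TN)^{N-i}}{(N-i)!},
\]
and it is zero for $N<i$.

\medskip\noindent\textsc{Complete}$(\ell)$, for admissible $\ell\geq\ell_0$, with $t=t^{(\ell)}$:
\begin{enumerate}
\item Call version (E) of \textsc{Leap}$(\ell,t)$. Keep only the 2-core of the output, obtained by repeatedly deleting leaves. Let $i$ be its number of vertices.
\item Draw $k$ Boltzmann trees, and let $n'$ be $n$ minus their total size.
\item Fail if $n'<\delta'\ell/t^2$. Accept with probability $c_3\sqrt\ell\,t^{-2}\,\BT(i,n')$.
\item Attach to the 2-core a uniform forest with $i$ roots and $n'$ vertices. Return this graph together with the $k$ trees.
\end{enumerate}

\begin{lemma}\label{lem:complete}
For small $c_3$, \textsc{Complete}$(\ell)$ is a generator for the regular graphs of $\cG^\ell$. It has expected cost $O(n)$ and bound $\asymp Q_\ell(t)\,t^2/\ell^4$.
\end{lemma}
\begin{proof}
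We have $i/N\leq\tau+|(N-i)-TN|/N$. The Poisson estimates then give $\BT(i,N)\lesssim tN^{-1/2}+N^{-1}$. This is $O(t^2/\sqrt\ell)$ for $N\geq\delta'\ell/t^2$, so the acceptance probability is valid.

The excess and the property of being good depend only on the 2-core. Given its 2-core, the output of \textsc{Leap} therefore carries independent rooted Boltzmann trees. Given $n'$, instructions 3--4 thus multiply the probability of every graph with $n'$ vertices by $c_3\sqrt\ell/t^2$ and remove the others. The bound follows from Proposition~\ref{prop:leap} and~\eqref{eq:Q}. The cost follows from~\eqref{eq:scales}, the forest being drawn from a Pr\"ufer code.
\end{proof}

Put $\eta=1/100$. We use \textsc{Complete}$(\ell)$ for all admissible $\ell\geq n^\eta$. If
\begin{equation}\label{eq:window}
2m-n<n^{2/3+2\eta},
\end{equation}
we also use the following generator for each $\ell<n^\eta$. All remaining graphs are exceptional, and they form a tame set.

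\medskip\noindent\textsc{Small}$(\ell)$, with $\ell^*=\max(\ell,\ell_0)$ and $t=t^{(\ell^*)}$:
\begin{enumerate}
\item Draw a Boltzmann graph without tree components. Fail unless its excess is $\ell$.
\item Without building them, draw how many of $k$ Boltzmann trees have each size $j\geq3$. Let $k'$ be the number of remaining trees.
\item Let $k''$ be the number of these that must have size $2$ for the total size to be $n$. Fail unless $0\leq k''\leq k'$. Accept with probability $c_4\sqrt n\;b\big(k',\frac{xy}{2+xy};k''\big)$.
\item Build uniform trees of these sizes, and return the whole graph.
\end{enumerate}

\begin{lemma}\label{lem:small}
Under~\eqref{eq:window} and for small $c_4$, \textsc{Small}$(\ell)$ is a generator for $\cG^\ell$ of bound $Q_\ell(t)/(c_4\sqrt n)$. Its expected cost is $O(t^{-2}\log^2n)$, plus $O(n)$ in case of success.
\end{lemma}
\begin{proof}
Here $k\geq2n/5$. If $0\leq k''\leq k'$, then $k'+3(k-k')\leq n$, so $k'\geq n/10$. The acceptance probability is therefore valid. A tree of size at most $2$ has size $2$ with probability $xy/(2+xy)$, which gives the bound.

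Instruction 2 draws $k'$ and then one binomial variable for each size, up to the largest size that occurs. A binomial variable costs $O(\log n)$ on average~\cite[Chapter X]{De86}. A Boltzmann tree has size at least $j$ with probability $O(\exp(-ct^2j))$, so the largest size has mean $O(t^{-2}\log n)$. Factorials are tabulated once.
\end{proof}

\subsection{At most $n/2$ edges}\label{sec:sparse}

Draw $m$ independent pairs of distinct vertices, and repeat until the pairs are distinct and form a planar graph. The output is uniform. Each round takes linear time, by radix sorting and planarity testing~\cite{HT74}. The pairs are distinct with probability $\gtrsim1$. A uniform graph with $\lfloor n/2\rfloor$ edges has only trees and unicyclic components with probability tending to $\sqrt{2/3}$~\cite{JKLP}. This property implies planarity and is preserved by deleting edges. So the expected time is $O(n)$ for all $m\leq n/2$.

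\section{Analysis of the time complexity}\label{sec:analysis}

\subsection{Graphs without a large component}

\begin{lemma}\label{lem:tilt}
For every $K$ there is $\delta_0>0$ such that the following holds for fixed $\delta\leq\delta_0$ and large $r$. Sum $\omega(\gamma)\,r^{Kt^2|\gamma|/r}$ over the planar graphs whose 3-connected components have at most $\delta r$ edges. The sum is $O(1)$ for $t\geq1/2$. Restricted to graphs without tree components, it is $O(Z)$ for all $t$.
\end{lemma}
\begin{proof}
Put $L=\delta r$ and $h=C_1K(\log r)/r$. We keep $y$ fixed and allow only 3-connected components with at most $L$ edges. A tilde marks the resulting functions. Consider the box
\[
z\leq\tilde z\leq z\exp(cth),\qquad w\exp(-h)\leq\tilde w\leq w\exp(h).
\]
The absolute constants $c\leq1$ and $C_1$ are chosen below.

In the box, a term of $H$ with $e\leq L$ edges is multiplied by at most $\exp(2he)\leq1+2he\,r^{2C_1K\delta}$. By~\eqref{eq:tail}, $\sum_{j\leq L}j^2\,\mathbb{P}(e=j)\lesssim\sqrt L$. Suppose that $2C_1K\delta<1/2$. Then $\tilde H$, $\tilde z\partial_z\tilde H$ and $\tilde w\partial_w\tilde H$ exceed their counterparts in~\eqref{eq:H} by at most $o(H)$.

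The term $(1+q)^{-2}-w/(1+w)$ of $A$ changes by $O(ht^2(1-t))$, because $q/(1+q)^3$ and $w/(1+w)^2$ are $O(t^2(1-t))$. Hence the numerical bounds in the proof of Lemma~\ref{lem:margin} hold throughout the box, up to factors $1+o(1)$.

At $(z,w)$ we have $\tilde\varphi=H-\tilde H=O(HL^{-3/2})$, which is $o(hwt^2(1-t))$. The derivatives of $\tilde\varphi$ in $\log\tilde w$ and $\log\tilde z$ are $\tilde w\tilde A$ and $-\tilde w\tilde B$. For small $c$, the bounds~\eqref{eq:AB} show that $\tilde\varphi$ is positive on the top side of the box and negative on the bottom side. So for each $\tilde z$ it has a root in the box. As $\tilde A>0$, this root is $\tilde D(\tilde z,y)$, and~\eqref{eq:Delta} gives $\tilde\Delta\gtrsim t$.

Put $\tilde x=\tilde z\exp(-\partial_z\tilde G_2(\tilde z,y))$. It is at least $x$ at $\tilde z=z$, and $d\log\tilde x/d\log\tilde z=\tilde\Delta$. For large $C_1$, its value at the right end of the box is therefore at least $x^*:=x\,r^{Kt^2/r}$. By~\eqref{eq:block}, the restricted rooted connected graphs have total weight at most $z\exp(th)$ at $(x^*,y)$. This proves the first claim.

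For the second, take the logarithm of the generating function of the restricted graphs without tree components. At $x$ it is at most $\log Z$. Between $x$ and $x^*$, its derivative in $\log x$ is at most $z\exp(th)-T/y=O(t^{-2})$. As $\log(x^*/x)=o(t^2)$, it increases by $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:n}]
By Proposition~\ref{prop:leap}, the generator for good graphs has cost $O(n)$ and bound $\lesssim|\cG_n|$. By~\eqref{eq:W}, the good graphs have total weight $\gtrsim n^{-7/2}$. By Lemma~\ref{lem:tilt}, the others have total weight $O(n^{-K/4})$. Take $K>4(K_0+4)$, choose $\delta$ accordingly, and apply Lemma~\ref{lem:exc}.
\end{proof}

\subsection{Concentration of the second parameter}

\begin{lemma}\label{lem:conc}
Let $\gamma$ be the output of \textsc{Leap}, conditioned on success. Each of the following events has probability $O(\exp(-cK))$, for some constant $c>0$.
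\begin{itemize}
\item In version (E), with $t\leq t_1$ and large $r=\ell$: $\ \big||\gamma|-\ell/(\mu-1)\big|>K\sqrt\ell/t^2$.
\item In version (V), with $r=n$ and with $t$ and large $\sigma$ as in Section~\ref{sec:dense}: $\ \big|\|\gamma\|-\mu n\big|>K\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
Let a hat denote values at another parameter $\hat t$. Then
\[
\mathbb{E}\big[\hat\omega(\gamma)/\omega(\gamma)\big]=W(\hat t)/W(t).
\]
For the choices of $\hat t$ below, this is $O(1)$ by~\eqref{eq:W} and Lemma~\ref{lem:means}.

In (E), take $\hat t=t(1\pm\ell^{-1/2})$ and $u=\log(\hat x\hat y/(xy))$. Taylor's formula gives
\[
\log(\hat y/y)=(\log y)'(\hat t-t)+O(1/\ell),\qquad u=-(\mu-1)(\log y)'(\hat t-t)+O(t^2/\ell).
\]
Hence $\hat\omega/\omega=\exp\big(u(|\gamma|-\frac\ell{\mu-1})+O(1)\big)$, with $|u|\asymp t^2/\sqrt\ell$.

In (V), take $1-\hat t=(1-t)(1\pm1/\sigma)$ and $u=\log(\hat y/y)$. Then $u=(\log y)'(\hat t-t)+O(\sigma^{-2})$. Since $\log(xy^3)$ is analytic at $t=1$,
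\[
\log(\hat x/x)+3u=(3-\mu)u+O((1-t)/\sigma^2).
\]
Hence $\hat\omega/\omega=\exp\big(u(\|\gamma\|-\mu n)+O(1)\big)$, with $|u|\asymp1/\sigma$.

In both cases $u$ takes both signs, and Markov's inequality concludes the proof.
\end{proof}

\subsection{Dense graphs}

Choose $\delta$ for version (V) so that Lemma~\ref{lem:tilt} applies with $K=4(K_0+11)$. Then fix $\varepsilon$ as in Section~\ref{sec:dense}.

\begin{lemma}\label{lem:densesucc}
\textsc{Dense} succeeds with probability $\gtrsim1$.
\end{lemma}
\begin{proof}
Suppose first that $s$ exceeds a large constant. Let $m'$ be the number of edges after instruction 2. A typical outcome occurs with probability $\gtrsim1$, and it would lead the unmodified \textsc{Leap} to success with probability $\gtrsim1$. Also $\mu n=m+O(1)$. By Lemma~\ref{lem:conc}, the probability of a typical outcome with $|m'-m|>K\sigma$ thus tends to $0$ as $K\to\infty$. By Chebyshev's inequality, so does the probability that $|d-\nu\pi|>K\sigma$.

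For some fixed $K$, we therefore obtain with probability $\gtrsim1$ a typical outcome having neither deviation. By~\eqref{eq:def}, at most $s+K\sigma$ of its slots are not idle. So $\nu\asymp n$ and $\nu\pi\asymp\sigma^2$. As $d^*=d+m'-m=\nu\pi+O(\sigma)$, instruction 2$'$ accepts with probability $\gtrsim1$. It keeps $a$ and changes $f$ by $O(\sqrt n)$. The outcome thus remains typical, with a larger constant, and Proposition~\ref{prop:leap}(iii) applies.

If $s$ is bounded, then $1-t\asymp1/n$, so $x/z$ and $y/w$ are $1-O(1/n)$. With probability $\gtrsim1$, the rest is empty and all pieces are trivial. In that case $\nu=2n-4$, $d^*=s$ and $\nu\pi\asymp1$. Hence instruction 2$'$ accepts with probability $\gtrsim1$ and yields a typical outcome.
\end{proof}

By Lemmas~\ref{lem:dense} and~\ref{lem:densesucc}, the bound of \textsc{Dense} is $\lesssim|\cG_{n,m}|$, and $\cG_{n,m}$ has total weight $\gtrsim(1-t)^6n^{-7/2}/\sigma\gtrsim n^{-10}$. By Lemma~\ref{lem:tilt}, the exceptional graphs have total weight $O(n^{-K_0-11})$. So Lemma~\ref{lem:exc} proves Theorem~\ref{thm:nm} for $3n-6-m\leq\varepsilon n$.

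\subsection{Intermediate densities}

The constant $\varepsilon$, and hence $t_1$, is now fixed. We choose in turn $\delta'$, the value of $\delta$ for version (E), and $\ell_0$.

\begin{lemma}\label{lem:compsucc}
For small $\delta'$ and large $\ell_0$, \textsc{Complete}$(\ell)$ succeeds with probability $\gtrsim1$ for all admissible $\ell\geq\ell_0$. Consequently
\begin{equation}\label{eq:lower}
Q_\ell(t^{(\ell)})\lesssim\frac{\ell^4}{(t^{(\ell)})^2}\,|\cG^\ell|\lesssim n^4|\cG^\ell|.
\end{equation}
\end{lemma}
\begin{proof}
Condition on the success of \textsc{Leap}, and let $\gamma$ be its output. For a large constant $K$, the following three inequalities hold together with probability at least $1/2$:
\[
\Big||\gamma|-\frac\ell{\mu-1}\Big|\leq\frac{K\sqrt\ell}{t^2},\qquad
\Big||\gamma|-\frac i\tau\Big|\leq K\sqrt{\frac i{\tau^3}},\qquad
\Big|n'-\frac\ell{\mu-1}\Big|\leq\frac{K\sqrt\ell}{t^2}.
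\]
The first is Lemma~\ref{lem:conc}. The second is Chebyshev's inequality given the 2-core, since the size of a rooted Boltzmann tree has mean $1/\tau$ and variance $T/\tau^3$. The third is Chebyshev's inequality with~\eqref{eq:tune}, since the total size of the $k$ trees has variance $O(k/t)$, which is $O(\ell/t^4)$ by~\eqref{eq:scales}.

For large $\ell_0$ these inequalities imply
\[
n'\geq\frac\ell{2(\mu-1)},\qquad n'\asymp\frac\ell{t^2},\qquad i\asymp\frac\ell t,\qquad|i-\tau n'|\lesssim\frac{\sqrt\ell}t\asymp\sqrt{n'}.
\]
So $n'\geq\delta'\ell/t^2$ for a small $\delta'$ that depends only on $t_1$. The Poisson lower bound gives $\BT(i,n')\gtrsim t/\sqrt{n'}\asymp t^2/\sqrt\ell$, so instruction 3 accepts with probability $\gtrsim1$. Lemma~\ref{lem:complete} and~\eqref{eq:scales} then give~\eqref{eq:lower}.
\end{proof}

\begin{lemma}\label{lem:rare}
The constants can be chosen so that the exceptional graphs of Section~\ref{sec:inter} form a fraction $o(n^{-K_0})$ of $\cG_{n,m}$.
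\end{lemma}
\begin{proof}
There are four kinds of exceptional graphs.

\emph{Inadmissible $\ell$.} These graphs have more than $(n-m)^++K_1n/\log n$ components. Evaluating $G_1^j/j!$ at $t_*$ shows that at most $C^nn!/k!$ graphs of $\cG_n$ have $k$ or more components.

On the other hand, $|\cG_{n,m}|\geq n!/(n6^n\,((n-m)^+)!)$. For $m<n$, count the labellings of a path together with isolated vertices. For $m\geq n$, note that the cube of an $n$-vertex path is planar, with $3n-6$ edges and maximum degree $6$. Any subgraph of it with $m$ edges that contains the path has at most $n6^n$ automorphisms.

The fraction is thus at most $n(6C)^n/\lfloor K_1n/\log n\rfloor!$, which is exponentially small for large $K_1$.

\emph{Admissible $\ell\geq n^\eta$, with a small non-tree part.} Let $t=t^{(\ell)}$. By~\eqref{eq:Q}, the number of graphs of $\cG^\ell$ whose non-tree part lies in a given set is at most $Q_\ell(t)/Z$ times the weight of that set.

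Take $\hat t=t\,(1+(1-t_1)/2)\le t_2$. By Lemma~\ref{lem:means}, a graph $\gamma$ of excess $\ell$ satisfies
\[
\omega(\gamma)\leq\hat\omega(\gamma)\exp(Ct^2|\gamma|-c\ell),
\]
with $C,c>0$ depending only on $t_1$. Also $Z(\hat t)\lesssim Z(t)$. For small $\delta'$, the non-tree parts with $|\gamma|<\delta'\ell/t^2$ therefore have total weight $O(Z\exp(-c\ell/2))$. By~\eqref{eq:lower}, the corresponding fraction of $\cG^\ell$ is $O(n^4\exp(-c\ell/2))$.

\emph{Admissible $\ell\geq n^\eta$, without a large component.} We may now assume that $|\gamma|\geq\delta'\ell/t^2$. By Lemma~\ref{lem:tilt}, these non-tree parts have total weight $O(Z\ell^{-K\delta'})$. The corresponding fraction of $\cG^\ell$ is $O(n^{4-K\delta'\eta})$. Choose $K$ large, and then $\delta$.

\emph{The case $\ell<n^\eta$ when~\eqref{eq:window} fails.} Fix a large integer $j\geq\ell_0$ and put $t=t^{(\ell+j)}$. By~\eqref{eq:scales}, $t^2\lesssim n^{-2/3-\eta}$. Since $\lambda\asymp t^{-3}$, we get from~\eqref{eq:lower} that
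\[
|\cG^\ell|\leq Q_\ell(t)=Q_{\ell+j}(t)\frac{(k+j)!}{k!\,\lambda^j}\lesssim n^4(nt^3)^j|\cG^{\ell+j}|\lesssim n^{4-3\eta j/2}|\cG^{\ell+j}|.
\]
Summing over $\ell$ gives the claim when $j$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nm}]
The dense case has been treated, and Section~\ref{sec:sparse} covers $m\leq n/2$. In the intermediate case, by Lemmas~\ref{lem:exc} and~\ref{lem:rare}, it remains to show that $\sum_iN_iC_i\lesssim n|\cG_{n,m}|$. Selecting a generator costs $O(\log n)$ by binary search.

Each \textsc{Complete}$(\ell)$ has cost $O(n)$, and its bound is $\lesssim|\cG^\ell|$ by Lemma~\ref{lem:compsucc}. So these generators contribute $O(n|\cG_{n,m}|)$. The $O(n)$ cost of the successful calls to \textsc{Small} contributes the same amount.

For the other costs of \textsc{Small}$(\ell)$, assume~\eqref{eq:window} and put $t=t^{(\ell^*)}$. By~\eqref{eq:scales}, $t^{-2}\lesssim nt+n^{2/3+2\eta}$, and hence $t^{-2}\lesssim n^{2/3+2\eta}$. If $\ell<\ell_0$, then~\eqref{eq:scales} also gives $nt^3\lesssim1$, so that $Q_\ell(t)\lesssim Q_{\ell^*}(t)$. In all cases~\eqref{eq:lower} yields
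\[
Q_\ell(t)\lesssim n^{2/3+6\eta}|\cG_{n,m}|.
\]
By Lemma~\ref{lem:small}, the total contribution of the values $\ell<n^\eta$, divided by $|\cG_{n,m}|$, is at most of order
\[
n^\eta\cdot n^{2/3+6\eta-1/2}\cdot n^{2/3+2\eta}\log^2n=n^{5/6+9\eta}\log^2n=o(n).
\]
The preprocessing takes time $O(n)$, which completes the proof.
\end{proof}

\end{document}
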